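\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.6cm,right=3.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\half}{\bZ[\tfrac12]}
\newcommand{\sign}{\bZ[\tfrac12]^{(-1)}}
\newcommand{\interior}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

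\title{\Large\scshape Half-twists and scanning for oriented configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Miller and Palmer \cite{MP15a} showed that the oriented configuration spaces of a manifold are approximated, in a range of homological degrees, by double covers of section spaces. We give a short proof, the same for open and closed manifolds, starting from the untwisted theorem of McDuff and Segal. The method also shows that the scanning map for unordered configuration spaces is acyclic in a range of degrees, and hence in the limit.
\end{abstract}

\section{Introduction}

A homological stability theorem says that the low-degree homology of a sequence of spaces eventually stops changing, but it does not say what that homology is. For configuration spaces the answer comes from scanning, which compares them with spaces of sections. Miller and Palmer extended this comparison to \emph{oriented} configuration spaces. The aim of this note is to give a simpler proof of their theorem.

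\paragraph{Background.}
Let $M$ be a connected smooth manifold without boundary, of dimension $d\geq 2$. It may be open or closed. Write $F_k(M)$ for the space of ordered $k$-tuples of distinct points of $M$. Its quotients by the symmetric and alternating groups are the unordered and oriented configuration spaces $C_k(M)$ and $C_k^+(M)$.

Let $\dot TM\to M$ be the bundle whose fibers are the one-point compactifications of the tangent spaces. Let $\Gamma(M)$ be the space of sections which equal $\infty$ outside a compact set, topologized as the colimit over these compact sets. Its path-components $\Gamma_k(M)$ are indexed by the degree $k\in\bZ$. The \emph{scanning map} $s\colon C_k(M)\to\Gamma_k(M)$ sends a configuration to the section whose value at $p$ records the position of the particle in a small ball around $p$, or is $\infty$ if that ball is empty. Our starting point is the following classical result, which is also an input to \cite{MP15a}.

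\begin{theorem}[{\cite[Theorem 1.1]{McD75}, \cite[Proposition A.1]{Seg79}}]\label{classical}
The map $s\colon C_k(M)\to\Gamma_k(M)$ is an isomorphism on integral homology in degrees $*\leq k/2$.
\end{theorem}

\paragraph{Oriented configuration spaces.}
Let $k\geq 2$. Then $s$ is an isomorphism on $H^1(-;\bZ/2)$, so $C_k^+(M)$ is pulled back from a unique double cover $\Gamma_k^+(M)$ of $\Gamma_k(M)$, and $s$ lifts to a map $s^+$ of these covers. The main theorem of \cite{MP15a} is:

\begin{atheorem}\label{oriented}
The map $s^+\colon C_k^+(M)\to\Gamma_k^+(M)$ is an isomorphism on integral homology in degrees $*\leq (k-5)/3$ and is surjective in degrees $*\leq (k-2)/3$.
\end{atheorem}

The original proof first shows that $s$ becomes acyclic as $k\to\infty$, using twisted forms of the group-completion theorem and of McDuff's homology fibration criterion \cite{RW13,MP15b}. It then applies homological stability for oriented configuration spaces \cite{Pal13}, and finally treats closed manifolds by a further argument.

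We use none of these steps. With mod $2$ coefficients, Theorem \ref{classical} passes to any double cover. With $2$ inverted, the homology of a double cover is that of the base plus a sign-twisted summand, and we show that this summand is \emph{zero} on both sides in the required range. For the section space this takes one fibration. For the configuration space it follows by stratifying according to the heights of the lowest particles.

\paragraph{Local coefficients.}
The same vanishing results, together with the nilpotence of section spaces, give a stronger statement.

\begin{atheorem}\label{acyclic}
For every local system $L$ on $\Gamma_k(M)$, the map
\[
s_*\colon H_i(C_k(M);s^*L)\longrightarrow H_i(\Gamma_k(M);L)
\]
is an isomorphism for $i\leq (k-2)/3$ and is surjective for $i\leq (k+1)/3$.
\end{atheorem}

This settles the question of acyclicity in a range, which \cite{MP15a} leaves aside. It implies the second theorem of that paper, acyclicity in the limit (Corollary \ref{limit}), and it improves both bounds in Theorem \ref{oriented} by one degree. The proof of Theorem \ref{oriented} does not use it.

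\paragraph{Earlier work.}
Guest, Kozlowski and Yamaguchi \cite{GKY96} already treated the prime $2$ and the odd primes separately in proving stability for oriented configurations on punctured Riemann surfaces. They took the sign-twisted groups from explicit calculations. Krannich \cite{Kra19} gave a second proof of the stability theorem of \cite{Pal13}, with a better range.

The closest results to our Proposition \ref{vanishC} concern the plane. For coefficients in tensor powers of a braided vector space, Ellenberg and Shusterman \cite[Theorem 1.1.1]{ES26} deduce a vanishing line from the vanishing of $H_0$. Ma \cite[Corollary 1.3, with $N=2$]{Ma26} obtains for such coefficients exactly the range that we use, by filtering a bar complex. Our strata in $\bR^d$ are unions of Fox--Neuwirth cells \cite{FN62}, and the passage from $\bR^d$ to other manifolds follows the appendix of \cite{Seg79}. The argument for Theorem \ref{acyclic} is in the spirit of Dror's Whitehead theorem \cite{Dro71} and of Dwyer's vanishing theorem for nilpotent groups \cite{Dwy75}. Nilpotence of section spaces was applied to scanning in \cite{BM14,CP15}.

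\paragraph{Outline.}
In \S\ref{s-reduction} we state the two vanishing results and deduce Theorem \ref{oriented}. They are proved in \S\ref{s-sections} and \S\ref{s-config}, which completes the proof of that theorem. Theorem \ref{acyclic} is proved in \S\ref{s-acyclic}.

\section{Two vanishing results}\label{s-reduction}

For a local system $L$ on $\Gamma_k(M)$, write $H_*(s;L)$ for the homology of the mapping cylinder of $s$ relative to $C_k(M)$. It sits in a long exact sequence
\[
\cdots\to H_i(C_k(M);s^*L)\to H_i(\Gamma_k(M);L)\to H_i(s;L)\to H_{i-1}(C_k(M);s^*L)\to\cdots.
\]
By Theorem \ref{classical} and the universal coefficient theorem,
\begin{equation}\label{eConstant}
H_i(s;L)=0\quad\text{for } i\leq k/2,\quad\text{if $L$ is constant.}
\end{equation}

\begin{definition}
Take an embedded $d$-disc containing exactly two particles of a configuration, and exchange them by a rotation through the angle $\pi$, keeping the other particles fixed. A \emph{half-twist} is a loop in $C_k(M)$ which is freely homotopic to one of this form. We use the same symbol for a loop and its monodromy. A local system on $C_k(M)$ is \emph{admissible} if $\sigma-1$ is invertible for every half-twist $\sigma$.
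\end{definition}

The main example is $\sign$, the group $\half$ on which a loop acts by the sign of its permutation; here $\sigma-1=-2$. Note that admissibility is preserved by restriction along any map $C_m(U)\to C_k(M)$ which adds $k-m$ fixed particles outside an open set $U\subseteq M$.

\begin{proposition}\label{vanishG}
Let $k\geq 2$ and let $L$ be a local system on $\Gamma_k(M)$ such that $s^*L$ is admissible. Then $H_*(\Gamma_k(M);L)=0$ in all degrees.
\end{proposition}

\begin{proposition}\label{vanishC}
Let $L$ be an admissible local system on $C_k(M)$. Then $H_j(C_k(M);L)=0$ for $j<(k-1)/3$.
\end{proposition}

For an integer $j$ the last inequality means $j\leq (k-2)/3$. So for $k\geq 2$ the two propositions and the long exact sequence give
\begin{equation}\label{eAdmissible}
H_i(s;L)=0\quad\text{for } i\leq (k+1)/3,\quad\text{if $s^*L$ is admissible.}
\end{equation}
We postpone their proofs and first derive the main theorem.

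\begin{proof}[Proof of Theorem \ref{oriented}]
Let $\Lambda$ be the local system $\bZ[\bZ/2]$ on $\Gamma_k(M)$ associated to its double cover. Then $H_*(s;\Lambda)$ is the relative integral homology of $s^+$, so we must show that $H_i(s;\Lambda)=0$ for $i\leq (k-2)/3$. Fix such an $i$, and note that $i+1\leq k/2$ because $k\geq 2$.

There is an exact sequence $0\to\bF_2\to\Lambda/2\to\bF_2\to 0$ whose outer terms are constant, so $H_{i+1}(s;\Lambda/2)=0$ by \eqref{eConstant}. Hence multiplication by $2$ is injective on $H_i(s;\Lambda)$, and this group embeds in
\[
H_i(s;\Lambda)\otimes\half\;\cong\; H_i(s;\half)\oplus H_i(s;\sign).
\]
The first summand is zero by \eqref{eConstant} and the second is zero by \eqref{eAdmissible}.
\end{proof}

\section{Section spaces}\label{s-sections}

We need a version of the familiar fact that central elements act trivially on group homology.

\begin{lemma}\label{loop}
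Let $L$ be a local system on a path-component $X$ of a loop space. If $z-1$ is invertible on $L$ for some $z\in\pi_1(X)$, then $H_*(X;L)=0$.
\end{lemma}

\begin{proof}
Up to homotopy equivalence, $X$ is a connected topological monoid and $z$ is a loop at its unit. Multiplying by the points of this loop gives a homotopy from the identity of $X$ to itself. Transport along its tracks is an automorphism $\zeta$ of $L$, equal to $z$ at the unit. By homotopy invariance $\zeta$ induces the identity on $H_*(X;L)$. Thus $\zeta-1$ is an automorphism of $L$ which induces zero on homology.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishG}]
Choose a closed $d$-disc $D\subset M$. Restricting sections to $M\smallsetminus\interior D$ is a Serre fibration, because $\partial D\hookrightarrow D$ is a cofibration. Its fiber over the section at infinity is the space $\Omega^dS^d$ of sections supported in $D$. On the component of degree $k$ we obtain a fibration
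\begin{equation}\label{eFibration}
\Omega^d_kS^d\longrightarrow\Gamma_k(M)\longrightarrow\Gamma'
\end{equation}
whose base $\Gamma'$ is path-connected. We may take the scanning balls small enough that configurations near the center of $D$ scan into this fiber. A half-twist of such a configuration gives a loop $z$ in $\Omega_k^dS^d$ with $z-1$ invertible on $L$. By Lemma \ref{loop} the fiber has no homology with coefficients in $L$. By the Serre spectral sequence, neither does $\Gamma_k(M)$.
\end{proof}

\section{Configuration spaces}\label{s-config}

We prove Proposition \ref{vanishC} by applying the following observation twice.

\begin{lemma}\label{strata}
Let $L$ be a local system on a manifold $E$. Suppose that $E$ is partitioned into submanifolds $Q_1,\dotsc,Q_n$ such that each $E_i=Q_1\cup\dotsb\cup Q_i$ is open. Suppose also that each stratum is homeomorphic to a product $X\times Y$, with normal bundle pulled back from $X$. If $H_j(E;L)\neq 0$, then for some stratum, of codimension $c$ say, we have
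\[
H_p\bigl(X;H_q(Y;L)\otimes o\bigr)\neq 0\qquad\text{for some $p,q\geq 0$ with } j=c+p+q.
\]
Here $o$ is the orientation system of the normal bundle, and $H_q(Y;L)$ is the local system $x\mapsto H_q(\{x\}\times Y;L)$.
\end{lemma}

\begin{proof}
Put $E_0=\varnothing$. Some group $H_j(E_i,E_{i-1};L)$ is non-zero. Since $Q_i$ is closed in $E_i$, the Thom isomorphism identifies this group with $H_{j-c}(Q_i;L\otimes o)$. Now apply the Serre spectral sequence of the projection $Q_i\cong X\times Y\to X$.
\end{proof}

\subsection{Euclidean spaces.}

\begin{proof}[Proof of Proposition \ref{vanishC} when $M=\bR^d$]
We use induction on $k$. There is nothing to prove for $k\leq 1$, so let $k\geq 2$. Call the first coordinate of a particle its \emph{height}, and list the heights in a configuration as $h_1\leq\dotsb\leq h_k$. The \emph{head} of the configuration consists of the particles of height at most $h_2$, and the \emph{tail} consists of the others. Let $a\geq 2$ be the size of the head. We divide $C_k(\bR^d)$ into the following strata.
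\[
\begin{array}{lll}
Q_2\colon & a=2, & \text{of codimension } 0;\\[2pt]
Q_a'\colon & a\geq 3 \text{ and } h_1<h_2=\dotsb=h_a, & \text{of codimension } a-2;\\[2pt]
Q_a''\colon & a\geq 3 \text{ and } h_1=h_2=\dotsb=h_a, & \text{of codimension } a-1.
\end{array}
\]
Order them as $Q_2,Q_3',Q_3'',Q_4',Q_4'',\dotsc$. A small perturbation can neither increase $a$ nor destroy the inequality $h_1<h_2$, so the initial unions are open.

In each stratum the tail is an arbitrary configuration above height $h_2$. Translating it down by $h_2$ identifies the stratum with $X\times Y$, where $X$ is the space of possible heads and
\[
Y=C_{k-a}\bigl((0,\infty)\times\bR^{d-1}\bigr)\cong C_{k-a}(\bR^d).
\]
Locally the stratum is cut out by independent linear equations in the head alone, so its normal bundle is pulled back from $X$.

Suppose that $H_j(C_k(\bR^d);L)\neq 0$, and take a stratum and a decomposition $j=c+p+q$ as in Lemma \ref{strata}. The restriction of $L$ to each $\{x\}\times Y$ is admissible, so $q\geq (k-a-1)/3$ by induction. It therefore suffices to show that
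\[
c+p\geq a/3.
\]
If $a\geq 3$ this holds because $c\geq a-2$.

If $a=2$, then $X=C_2(\bR^d)$ and $o$ is trivial. Let $\sigma$ be a half-twist in $X$. For each $y\in Y$ the loop $\sigma\times\{y\}$ is a half-twist in $C_k(\bR^d)$, as one sees by lifting the tail out of the way. Transport along these loops is an automorphism $\sigma$ of $L|_{\{x\}\times Y}$, where $x$ is the basepoint of $\sigma$, and it induces the monodromy of $\sigma$ on $H_q(Y;L)$. As $\sigma-1$ is invertible on $L$, it is invertible on $H_q(Y;L)$. Hence the group of coinvariants $H_0(X;H_q(Y;L))$ is zero, and $p\geq 1>a/3$.
\end{proof}

\subsection{Arbitrary manifolds.}

\begin{proof}[Proof of Proposition \ref{vanishC}]
Every homology class comes from configurations in a compact subset of $M$. So we may assume that $M$ is the interior of a compact connected manifold, possibly with empty boundary. Choose a handle decomposition of this manifold with a single $0$-handle. We prove the statement for all $k$ and $L$ by induction on the number of other handles. If there are none then $M\cong\bR^d$.

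Otherwise let $N\subset M$ be the interior of the cocore of the last handle. It is a properly embedded submanifold of positive codimension, and $M\smallsetminus N$ is diffeomorphic to the interior of the union of the earlier handles. Stratify $C_k(M)$ by the number $b$ of particles on $N$, in increasing order. The initial unions are open because $N$ is closed. The $b$th stratum is
\[
C_b(N)\times C_{k-b}(M\smallsetminus N).
\]
It has codimension at least $b$, its normal bundle is pulled back from the first factor, and $L$ is admissible on each copy of the second factor. If $H_j(C_k(M);L)\neq 0$, then Lemma \ref{strata} and the inductive hypothesis give, for some $b\geq 0$,
\[
j\;\geq\; b+(k-b-1)/3\;\geq\;(k-1)/3.\qedhere
\]
\end{proof}

The proof of Theorem \ref{oriented} is now complete.

\section{Acyclicity}\label{s-acyclic}

Theorem \ref{acyclic} will follow if $H_i(s;L)=0$ for all $L$ and all $i\leq (k+1)/3$. For $k\leq 1$ this holds because both spaces are path-connected, so let $k\geq 2$. By passing to a colimit we may assume that $M$ is the interior of a compact manifold $W$.\footnote{Exhaust $M$ by compact connected codimension-zero submanifolds $W_n$, and let $M_n\subseteq\interior W_{n+1}$ be $W_n$ together with an open outer collar. If the scanning balls are small enough, then $s$ restricts to a map $C_k(\interior W_n)\to\Gamma_k(M_n)$ for every $n$. This restriction is equivalent to the scanning map of $M_n$, and $H_*(s;L)$ is the colimit of the relative homology groups of these restrictions.} Then $C_k(M)$ has the homotopy type of a finite complex. Put $G=\pi_1(\Gamma_k(M))$. We use three general facts.
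\begin{itemize}
\item[(i)] Given a fibration with nilpotent fiber over a finite CW pair $(X,A)$, each path-component of the space of sections with prescribed values on $A$ is nilpotent \cite[Theorem 4.1]{Mol87}.
\item[(ii)] The Postnikov tower of a nilpotent space can be refined to a tower of principal fibrations whose fibers are connected Eilenberg--MacLane spaces \cite[Theorem II.2.9]{HMR75}. Using the lower central series, the first stage may be taken to be $K(H_1,1)$.
\item[(iii)] The integral group ring of a polycyclic group is Noetherian \cite{Hal54}.
\end{itemize}
By (i) applied to $(W,\partial W)$, the space $\Gamma_k(M)$ is nilpotent. Adding the cells of $(W,\partial W)$ one at a time builds its homotopy type from finitely many fibrations with fibers of the form $\Omega^nS^d$. So its higher homotopy groups are finitely generated and $G$ is polycyclic.

The idea is to test the lowest non-zero relative homology group against a simple $G$-module. The next two lemmas deal with the simple modules not covered by \eqref{eConstant} and \eqref{eAdmissible}.

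\begin{lemma}\label{group}
There is a cyclic normal subgroup $Z$ of $G$ which is generated by the image of any half-twist. The map $\pi_1(C_k(M))\to G/Z$ is surjective, and it factors through the map $\pi_1(C_k(M))\to H_1(M)$ which adds up the strands of a loop. In particular $G/Z$ is abelian.
\end{lemma}

\begin{proof}
Let $Z$ be the image of $\pi_1(\Omega_k^dS^d)$ in \eqref{eFibration}, which is a normal subgroup. The group $\pi_1(\Omega_k^dS^d)$ is abelian. By Theorem \ref{classical} for $\bR^d$ it is therefore a quotient of $H_1(C_k(\bR^d))$, which is generated by a half-twist. Any two half-twists in $C_k(M)$ are conjugate up to inversion, so the image of each of them generates $Z$.

The map $\pi_1(C_k(M))\to G$ is surjective on abelianizations by Theorem \ref{classical}, and hence surjective because $G$ is nilpotent. By general position, $\pi_1(F_k(M))\to\pi_1(M)^k$ is surjective and its kernel is normally generated by squares of half-twists. (For $d=2$ these are the meridians of the diagonals, and for $d\geq 3$ the kernel is trivial.) So killing the squares of half-twists in $\pi_1(C_k(M))$ leaves $\pi_1(M)\wr\Sigma_k$. Killing the half-twists themselves then identifies the $k\geq 2$ commuting copies of $\pi_1(M)$ and leaves $H_1(M)$.
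\end{proof}

\begin{lemma}\label{character}
Let $\bF$ be a field and let $\bF_\chi$ be the local system given by a non-trivial character $\chi\colon G/Z\to\bF^\times$. Then $H_i(s;\bF_\chi)=0$ for $i-1<k/2$.
\end{lemma}

\begin{proof}
We first show that $H_*(\Gamma_k(M);\bF_\chi)=0$. The system $\bF_\chi$ is pulled back from the first stage of the tower in (ii), where its homology vanishes by Lemma \ref{loop}. In a principal fibration with connected fiber, the fundamental group of the base acts trivially on the homology of the fiber. So the Serre spectral sequence carries the vanishing up the tower, and thus to $\Gamma_k(M)$.

It remains to show that $H_j(C_k(M);s^*\bF_\chi)=0$ for $j<k/2$. By the spectral sequence of the covering $F_k(M)\to C_k(M)$, it suffices to prove this on $F_k(M)$. There, by Lemma \ref{group}, the local system is an external product $\lambda\boxtimes\dotsb\boxtimes\lambda$ with $\lambda$ a non-trivial rank-one system on $M$. We prove the following by induction on $k\geq 0$: if $\mu=\lambda_1\boxtimes\dotsb\boxtimes\lambda_k$ is a product of rank-one systems over $\bF$, at least $m$ of which are non-trivial, then $H_j(F_k(M);\mu)=0$ for $j<m/2$.

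We may assume that $m\geq 1$ and that $\lambda_k$ is non-trivial. The complement of $F_k(M)$ in $F_{k-1}(M)\times M$ consists of the $k-1$ disjoint submanifolds $\{x_k=x_l\}\cong F_{k-1}(M)$, each of codimension $d$. The Thom isomorphism gives an exact sequence
\[
\bigoplus_{l<k}H_{j+1-d}(F_{k-1}(M);\mu_l)\longrightarrow H_j(F_k(M);\mu)\longrightarrow H_j(F_{k-1}(M)\times M;\mu).
\]
Here $\mu_l$ is obtained from $\mu$ by deleting $\lambda_k$ and tensoring $\lambda_l$ with $\lambda_k$ and the orientation system of $M$. It has at least $m-2$ non-trivial factors, and $j+1-d\leq j-1<(m-2)/2$, so the left-hand group is zero by induction. The right-hand group is zero by induction and the K\"unneth theorem, since $H_0(M;\lambda_k)=0$ and $j-1<(m-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
The groups $H_*(s;L)$ are computed by tensoring $L$ with a complex of free $\bZ G$-modules whose homology is $H_*(s;\bZ G)$. So it suffices to treat $L=\bZ G$. Suppose that the lowest non-zero group $P=H_n(s;\bZ G)$ has $n\leq (k+1)/3$. Then
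\[
H_n(s;L)\cong P\otimes_G L\qquad\text{for every } L.
\]

Consider the exact sequence $H_n(\Gamma_k(M);\bZ G)\to P\to H_{n-1}(C_k(M);\bZ G)$. The first term is the homology of a simply-connected space with finitely generated homotopy groups, so it is finitely generated. The last term is a finitely generated $\bZ G$-module by (iii), since $C_k(M)$ is equivalent to a finite complex. Hence $P$ is a finitely generated module, and it has a simple quotient $V$.

Let $z$ generate $Z$. The kernel and image of $z-1$ on $V$ do not depend on the choice of generator, and they are submodules because $Z$ is normal. So $z-1$ is either invertible or zero on $V$.

If it is invertible, take $L=\operatorname{Hom}(V,\bQ/\bZ)$. Then $s^*L$ is admissible by Lemma \ref{group}, and evaluation is a non-zero homomorphism $P\otimes_GL\to\bQ/\bZ$. This contradicts \eqref{eAdmissible}.

If it is zero, then $V$ is a simple module over the commutative ring $\bZ[G/Z]$. So it is a field $\bF$ on which $G/Z$ acts by a character $\chi$, and $P\otimes_G\bF_\chi$ surjects onto $\bF$. Since $n\leq (k+1)/3\leq k/2$, this contradicts \eqref{eConstant} if $\chi$ is trivial and Lemma \ref{character} if it is not.
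\end{proof}

Finally, let $M$ be the interior of any connected manifold of dimension at least $2$ with non-empty boundary. Adding a particle near the boundary gives stabilization maps for the spaces $C_k(M)$ and $\Gamma_k(M)$, compatible with scanning. Write $C_\infty(M)$ and $\Gamma_\infty(M)$ for their mapping telescopes.

\begin{corollary}\label{limit}
The map $s\colon C_\infty(M)\to\Gamma_\infty(M)$ is acyclic, that is, an isomorphism on homology with every local coefficient system on $\Gamma_\infty(M)$.
\end{corollary}

\begin{proof}
Restrict the local system to each $\Gamma_k(M)$, apply Theorem \ref{acyclic} and take the colimit over $k$.
\end{proof}

\begin{remark}
The stabilization maps of section spaces are homotopy equivalences. Hence Theorem \ref{oriented} implies homological stability for the spaces $C_k^+(M)$, which the original proof took as an input. The slope $1/3$ is optimal for that stability theorem \cite[Remark 1.2]{Pal13}, so it is also optimal in Theorems \ref{oriented} and \ref{acyclic}.
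\end{remark}

\begin{thebibliography}{HMR75}
\small

\bibitem[BM14]{BM14} M. Bendersky and J. Miller, \emph{Localization and homological stability of configuration spaces}, Q. J. Math. 65 (2014), 807--815.

\bibitem[CP15]{CP15} F. Cantero and M. Palmer, \emph{On homological stability for configuration spaces on closed background manifolds}, Doc. Math. 20 (2015), 753--805.

\bibitem[Dro71]{Dro71} E. Dror, \emph{A generalization of the Whitehead theorem}, Symposium on Algebraic Topology, Lecture Notes in Math. 249, Springer, 1971, 13--22.

\bibitem[Dwy75]{Dwy75} W. G. Dwyer, \emph{Vanishing homology over nilpotent groups}, Proc. Amer. Math. Soc. 49 (1975), 8--12.

\bibitem[ES26]{ES26} J. Ellenberg and M. Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem[FN62]{FN62} R. Fox and L. Neuwirth, \emph{The braid groups}, Math. Scand. 10 (1962), 119--126.

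\bibitem[GKY96]{GKY96} M. A. Guest, A. Kozlowski and K. Yamaguchi, \emph{Homological stability of oriented configuration spaces}, J. Math. Kyoto Univ. 36 (1996), 809--814.

\bibitem[Hal54]{Hal54} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) 4 (1954), 419--436.

\bibitem[HMR75]{HMR75} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland Math. Studies 15, 1975.

\bibitem[Kra19]{Kra19} M. Krannich, \emph{Homological stability of topological moduli spaces}, Geom. Topol. 23 (2019), 2397--2474.

\bibitem[Ma26]{Ma26} Z. Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\bF_q[t]$}, arXiv:2606.26440.

\bibitem[McD75]{McD75} D. McDuff, \emph{Configuration spaces of positive and negative particles}, Topology 14 (1975), 91--107.

\bibitem[MP15a]{MP15a} J. Miller and M. Palmer, \emph{Scanning for oriented configuration spaces}, Homology Homotopy Appl. 17 (2015), 35--66; arXiv:1306.6896.

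\bibitem[MP15b]{MP15b} J. Miller and M. Palmer, \emph{A twisted homology fibration criterion and the twisted group-completion theorem}, Q. J. Math. 66 (2015), 265--284.

\bibitem[M{\o}l87]{Mol87} J. M. M{\o}ller, \emph{Nilpotent spaces of sections}, Trans. Amer. Math. Soc. 303 (1987), 733--741.

\bibitem[Pal13]{Pal13} M. Palmer, \emph{Homological stability for oriented configuration spaces}, Trans. Amer. Math. Soc. 365 (2013), 3675--3711.

\bibitem[RW13]{RW13} O. Randal-Williams, \emph{`Group-completion', local coefficient systems and perfection}, Q. J. Math. 64 (2013), 795--803.

\bibitem[Seg79]{Seg79} G. Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979), 39--72.

\end{thebibliography}

\end{document}
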